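\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ran}{\operatorname{Ran}}
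\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sN}{\mathsf N}
\newcommand{\sV}{\mathsf V}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of polynomial mixing for cubic SNLS]{A short proof of polynomial mixing for the 3D damped cubic nonlinear Schr\"odinger equation with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Lu and Shi proved that the defocusing damped cubic Schr\"odinger equation on the three-dimensional torus, driven by finitely many smooth saturating Brownian forces, mixes faster than any power of time in the Wasserstein distances of $H^1$. We give a short, self-contained proof of their theorem. It also improves the regularity of the invariant measure from $H^{2-}$ to $H^2$, with all moments.

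Nearby solutions are coupled by finitely many deterministic Cameron--Martin shifts. The rate then follows from one martingale inequality for the logarithm of their distance. A modified energy gives the $H^2$ bound, and convexity of the Hamiltonian carries the convergence from $L^2$ to $H^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The damped and driven cubic Schr\"odinger equation is a basic model of wave turbulence \cite{ZLF}. Energy enters through a few modes, is spread by the nonlinearity, and is removed by friction. A statistical description of this process presupposes that the system forgets its initial state. Since the equation has no smoothing effect and the noise reaches most directions only through the nonlinearity, this is not easy to prove.

We consider, on $\T^3=(\R/2\pi\Z)^3$, the equation
\begin{align*}
 \dd u_t=\bigl(-\gamma u_t+\ii\Delta u_t-\ii|u_t|^2u_t\bigr)\,\dd t+\sum_{j=1}^m b_j\,\dd W^j_t,
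\end{align*}
with arbitrary $\gamma>0$ and smooth profiles $b_j$. Under a saturation condition on the profiles, Liu, Lu and Shi \cite{LLS} showed that there is a unique invariant measure, that it has full support in $H^1$ and is carried by $H^{2-}$, and that it attracts every solution at every polynomial rate. The purpose of this paper is to give a simpler proof of all of these statements, with $H^2$ in place of $H^{2-}$. No result of \cite{LLS} is used. The only dispersive input is the periodic Strichartz estimate.

The principle behind the proof is an established one. The linearized flow contracts up to a compact error, and that error can be corrected by moving the noise. For parabolic equations this goes back to Hairer and Mattingly \cite{HM}. Kuksin, Nersesyan and Shirikyan \cite{KNS} showed that for bounded noise it is enough for the derivative with respect to the noise to have dense range, and Chen, Xiang and Zhang \cite{CXZ} extended this to the one-dimensional Schr\"odinger equation. The Gaussian version was developed in \cite{LianLiuLu,LL,LLS}. We follow \cite{LLS} in coupling in $L^2$, in working with the logarithm of the distance, and in recovering $H^1$ from the energy equation. The simplifications lie in how each step is carried out.

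The first concerns the local coupling. In \cite{LLS} an operator-valued correction is built uniformly over a bounded set of initial pairs, and is implemented by a nonlinear transformation of Wiener space. We argue along a sequence of pairs, so that only one vector, the weak limit of the normalized differences, has to be corrected. Finitely many deterministic shifts suffice for this, and a Lipschitz partition of unity chooses among them. Only the classical Cameron--Martin formula is needed, and the solution map is never differentiated.

The second concerns the passage to large times. We show that the logarithm of the distance, corrected by the Lyapunov function and capped from above, has a uniformly negative drift. Burkholder's inequality then gives every polynomial rate. This replaces the return times, resets, renewal cycles and logarithmic gauge of \cite{LLS}. The corrected distance is the one used in \cite{LL}, and the cap is borrowed from the weak Harris theorem \cite{HMS}. Repairing the marginals of an approximate coupling is also a standard device \cite{Hairer,BKS}.

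Two analytic steps become shorter as well. The contraction of high frequencies follows from one integration by parts, in the spirit of Ball's energy method \cite{Ball}, instead of a Sylvester equation. Density of the Malliavin range is proved path by path. We use the backward equation, as in \cite{MP,LL}, together with the regularized quadratic variation of Russo and Vallois \cite{RV}. No stochastic Taylor expansion is required.

Finally, the four-wave analysis of \cite{LLS} can be avoided. Once uniqueness is known, it is enough to construct one regular invariant measure, and hence to bound one smooth solution uniformly in time. We do so with a modified energy of the kind introduced by Planchon, Tzvetkov and Visciglia \cite{PTV}; see \cite{GMR} for a related use of higher order functionals for the stochastic KdV equation. Full support then follows by applying the scaling argument of geometric control theory \cite{JK,Sarychev,GHM} directly to the smooth part of the support.

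We mention some related results. Polynomial mixing for damped stochastic Schr\"odinger equations in other settings is proved in \cite{DO,NS,NP}. The later criterion of \cite{LinLiuLu} gives exponential rates under weak moment bounds, but it needs a quantitative Malliavin estimate which, as explained there, its method does not provide for the present equation. The geometric descriptions of saturation in \cite{LLS} are independent of the mixing theorem and are not discussed here.

\section{Setting and main result}\label{sec:setting}

All function spaces consist of complex-valued functions on $\T^3$ and are regarded as real vector spaces. We write $(u,v)=\Rea\int u\bar v$ and $\norm u=(u,u)^{1/2}$ for the inner product and norm of $L^2$. With
\begin{align*}
 A=-\gamma+\ii\Delta,\qquad \sN(u)=|u|^2u,\qquad Ba=\sum_{j=1}^ma_jb_j\quad(a\in\R^m),
\end{align*}
where $\gamma>0$ and $b_j\in C^\infty(\T^3;\C)$, the equation reads
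\begin{align}\label{eq:snls}
 \dd u_t=\bigl(Au_t-\ii\sN(u_t)\bigr)\,\dd t+B\,\dd W_t.
\end{align}
Here $W$ is a standard Brownian motion in $\R^m$. The equation defines a Feller semigroup $(P_t)$ on $H^1$; see Appendix~\ref{app}. We put
\begin{align*}
 \cE(u)=\frac12\norm{\nabla u}^2+\frac14\norm u_{L^4}^4,\qquad V=1+\cE,
\end{align*}
so that $\norm u_{H^1}^2\le CV(u)$ and $V(u)\le C(1+\norm u_{H^1})^4$.

\subsection{Saturation}
The third real derivative of $\sN$ is the constant trilinear map
$D^3\sN[f,g,h]=2(fg\bar h+f\bar gh+\bar fgh)$. The following condition is that of \cite{LLS}.

\begin{definition}
Let $\mathscr W_0=\Ran B$, and let $\mathscr W_{n+1}$ be the real span of $\mathscr W_n$ and of the functions $\ii D^3\sN[\phi,b_j,b_k]$ with $\phi\in\mathscr W_n$ and $1\le j,k\le m$. The forcing is \emph{cubic saturating} if $\mathscr W_\infty=\bigcup_n\mathscr W_n$ is dense in $H^1$.
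\end{definition}

\subsection{Main theorem}
For a cost $d$, let $\cW_d(\nu_1,\nu_2)$ be the infimum of $\E\,d(X,Y)$ over all couplings $(X,Y)$ of $\nu_1$ and $\nu_2$. Let $\cW_{p,H^1}$ be the $p$-Wasserstein distance of the $H^1$ norm.

\begin{theorem}\label{thm:main}
If the forcing is cubic saturating, then $(P_t)$ has exactly one invariant probability measure $\mu$. Its support is $H^1$, and
\begin{align}\label{eq:main-moments}
 \int\norm u_{H^2}^r\,\mu(\dd u)<\infty,\qquad 0<r<\infty.
\end{align}
In particular, $\mu(\bigcap_{s<2}H^s)=1$ and all moments of $\cE$ under $\mu$ are finite. For all $1\le p<\infty$ and $q>0$ there are $M\in\N$ and $C<\infty$ such that
\begin{align}\label{eq:main}
 \cW_{p,H^1}\bigl(P_t(x,\cdot),\mu\bigr)\le C\bigl(1+\cE(x)^M\bigr)(1+t)^{-q},\qquad x\in H^1,\ t\ge0.
\end{align}
\end{theorem}

\section{A criterion for polynomial mixing}\label{sec:criterion}

This section contains the coupling argument. It is stated under four assumptions, which are checked for \eqref{eq:snls} in Section~\ref{sec:nls}.

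Let $\X$ be a separable Banach space, continuously embedded in a separable Hilbert space $H$ with norm $\norm\cdot$. Let $E=C_0([0,1];\R^m)$ carry the Wiener measure $\Prob$, with coordinate process $W$ and Cameron--Martin space $\cH=\{h\in E:\dot h\in L^2\}$. Let $(P_t)$ be a Markov semigroup on $\X$ such that $P_1(x,\cdot)$ is the law of $\Phi(x,W)$ for a Borel map $\Phi:\X\times E\to\X$. We fix $\gamma>0$ and a Borel function $\cV:\X\to[1,\infty)$ with $\norm x\le C\cV(x)$. For a pair $z=(x,y)$ we write
\begin{align*}
 r(z)=\norm{x-y},\qquad \sV(z)=\cV(x)+\cV(y).
\end{align*}
The \emph{synchronous kernel} $Q_0(z,\cdot)$ is the law of $(\Phi(x,W),\Phi(y,W))$.

The first two assumptions are moment bounds for the state and for the logarithm of the separation.

\begin{assumption}\label{ass:lyap}
For every $p\ge1$ there is $C_p$ such that $P_t\cV^p\le\e^{-\gamma t}\cV^p+C_p$ for all $t\ge0$.
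\end{assumption}

\begin{assumption}\label{ass:log}
For every $p\ge1$ there is $C_p$ such that, for $x\ne y$,
\begin{align*}
 \Bigl\lVert\log^+\frac{\norm{\Phi(y,W)-\Phi(x,W)}}{\norm{y-x}}\Bigr\rVert_{L^p(\Prob)}\le C_p\sV(x,y)^{3/4}.
\end{align*}
\end{assumption}

The third says that, for pairs which approach each other, the failure of contraction is described by one random vector, on which the noise can act.

\begin{assumption}\label{ass:comp}
Let $z_n=(x_n,y_n)$ satisfy $\sup_n\sV(z_n)<\infty$ and $0<r_n:=r(z_n)\to0$. For $h\in\cH$ put
\begin{align*}
 e_n^h=r_n^{-1}\bigl(\Phi(y_n,W+r_nh)-\Phi(x_n,W)\bigr).
\end{align*}
After passing to a subsequence, there are a random vector $\zeta\in H$ and a random bounded operator $\cA:\cH\to H$, with almost surely dense range, such that for every $h\in\cH$
\begin{align}\label{eq:comp}
 \bigl(\norm{e_n^h}-\e^{-\gamma}-\norm{\zeta+\cA h}\bigr)^+\longrightarrow0\quad\text{in probability}.
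\end{align}
Moreover, for each $h$ and each finite $p$, the variables $\log^+\norm{e_n^h}$ and $\log^+\norm{\zeta+\cA h}$ are bounded in $L^p(\Prob)$, uniformly in $n$.
\end{assumption}

The fourth allows any two states to be brought close together.

\begin{assumption}\label{ass:irr}
There is $R_*$ with the following property. For all $R,\varepsilon>0$ there are $n_0\in\N$ and $p_0>0$ such that $Q_0^{n_0}(z,\{\sV\le R_*,\ r\le\varepsilon\})\ge p_0$ whenever $\sV(z)\le R$.
\end{assumption}

\begin{theorem}\label{thm:criterion}
Under Assumptions~\ref{ass:lyap}--\ref{ass:irr}, for every $p\ge2$ there is $C$ such that, for all probability measures $\nu_1,\nu_2$ on $\X$ and all $t\ge0$,
\begin{align*}
 \cW_{1\wedge r}(\nu_1P_t,\nu_2P_t)\le C\bigl(\nu_1(\cV^p)+\nu_2(\cV^p)\bigr)(1+t)^{-p/2}.
\end{align*}
\end{theorem}

\subsection{Coupling by finitely many deterministic shifts}
For $z=(x,y)$ with $x\ne y$, define
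\begin{align*}
 g(z,z')=\log^+\frac{\e^\gamma r(z')}{r(z)},\qquad
 \mathsf c_p(z)=\inf_\pi\int g(z,z')^p\,\pi(\dd z'),
\end{align*}
where $\pi$ ranges over the couplings of $P_1(x,\cdot)$ and $P_1(y,\cdot)$. Thus $g$ vanishes when the distance contracts by the factor $\e^{-\gamma}$. The next proposition shows that nearby pairs almost achieve this.

\begin{proposition}\label{prop:local}
For all $p\ge1$ and $R<\infty$, we have $\mathsf c_p(z)\to0$ as $r(z)\to0$, uniformly over $\sV(z)\le R$.
\end{proposition}

\begin{proof}
It suffices to prove that $\mathsf c_p(z_n)\to0$ along the subsequence in Assumption~\ref{ass:comp}. We may suppose that $r_n\le1$. Put
\begin{align*}
 \kappa_n^h=\bigl(\log^+(\e^\gamma\norm{e_n^h})\bigr)^p,\qquad
 \kappa^h=\bigl(\log(1+\e^\gamma\norm{\zeta+\cA h})\bigr)^p.
\end{align*}
For fixed $h$ these variables are bounded in $L^2(\Prob)$, and $(\kappa_n^h-\kappa^h)^+\to0$ in probability by \eqref{eq:comp}. Hence
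\begin{align}\label{eq:kappa}
 \E(\kappa_n^h-\kappa^h)^+\longrightarrow0.
\end{align}

\emph{Step 1: choice of the shifts.}
Fix $\varepsilon>0$ and a dense sequence $(h_i)$ in $\cH$. Since $\cA$ has dense range, $\min_{i\le K}\kappa^{h_i}$ decreases to zero almost surely as $K\to\infty$. Choose $K$ so that its expectation is less than $\varepsilon$. Selecting the first minimizing index gives a measurable map $\chi=(\chi_1,\dots,\chi_K)$ from $E$ to the simplex $\{\chi_i\ge0,\ \sum_i\chi_i=1\}$ with
\begin{align}\label{eq:chi}
 \sum_{i\le K}\E\bigl[\chi_i(W)\kappa^{h_i}\bigr]<\varepsilon.
\end{align}
We may take $\chi$ to be Lipschitz. Indeed, the left side of \eqref{eq:chi} is continuous in $\chi\in L^2(\Prob;\R^K)$, bounded Lipschitz maps are dense in this space, and the nearest point projection onto the simplex is $1$-Lipschitz.

\emph{Step 2: the coupling.}
Let $\rho_h=\exp(-\int_0^1\dot h\cdot\dd W-\frac12\norm h_\cH^2)$. The Cameron--Martin formula states that $\E[\rho_hf(W+h)]=\E f(W)$ for Borel $f\ge0$. Define the weights
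\begin{align*}
 w_{n,i}=\min\bigl\{\chi_i(W),\ \chi_i(W+r_nh_i)\rho_{r_nh_i}\bigr\}
\end{align*}
and a measure $\pi_n$ on $E\times E$ by
\begin{align*}
 \int f\,\dd\pi_n=\sum_{i\le K}\E\bigl[w_{n,i}\,f(W,W+r_nh_i)\bigr].
\end{align*}
The first entry in the minimum shows that the first marginal of $\pi_n$ is at most $\Prob$. The second entry and the Cameron--Martin formula show the same for the second marginal. Since $\chi$ is Lipschitz and $\E|1-\rho_{r_nh_i}|=O(r_n)$, the missing mass is
\begin{align*}
 \delta_n=\sum_{i\le K}\E\bigl[\chi_i(W)-w_{n,i}\bigr]=O(r_n).
\end{align*}
Let $\pi_n'$ be $\delta_n^{-1}$ times the product of the two missing marginals, with $\pi_n'=0$ if $\delta_n=0$. Both marginals of $\pi_n+\pi_n'$ equal $\Prob$. Its image under
\begin{align*}
 (\omega,\omega')\longmapsto(X,Y)=\bigl(\Phi(x_n,\omega),\Phi(y_n,\omega')\bigr)
\end{align*}
is therefore a coupling of $P_1(x_n,\cdot)$ and $P_1(y_n,\cdot)$.

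\emph{Step 3: its cost.}
The contribution of $\pi_n$ is at most $\sum_i\E[\chi_i(W)\kappa_n^{h_i}]$, which is less than $\varepsilon$ for large $n$ by \eqref{eq:kappa} and \eqref{eq:chi}. On $\pi_n'$ we use the crude bound $g\le\gamma+\log(1/r_n)+\norm X+\norm Y$. This measure has mass $\delta_n$ and marginals at most $\Prob$. By Cauchy--Schwarz and Assumption~\ref{ass:lyap}, its contribution is at most $C\delta_n^{1/2}(1+\log(1/r_n))^p$, which tends to zero. Thus $\limsup_n\mathsf c_p(z_n)\le\varepsilon$.
\end{proof}

\subsection{The logarithmic drift and proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $p\ge2$. We use the measurable selection theorem \cite[Corollary~5.22]{Villani}: for a continuous nonnegative cost on a product of Polish spaces, an optimal coupling can be chosen as a measurable function of measurably varying marginals. Apply it to the cost $(\log^+r)^p$ and the laws of $\e^\gamma\Phi(x,W)/r(z)$ and $\e^\gamma\Phi(y,W)/r(z)$. This gives a coupling kernel $Q_1(z,\cdot)$ attaining $\mathsf c_p(z)$. When $x=y$ we set $Q_1=Q_0$ and $g=\mathsf c_p=0$.

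Put $\lambda=1-\e^{-\gamma}$. By Assumption~\ref{ass:lyap} there is $C_*>0$ such that every coupling $Z'$ of $P_k(x,\cdot)$ and $P_k(y,\cdot)$, $k\ge1$, satisfies
\begin{align}\label{eq:pair-drift}
 \E\sV(Z')-\sV(z)\le C_*-\lambda\sV(z).
\end{align}

\emph{Step 1: drift at small distances.}
Let $\beta=\gamma/(4C_*)$ and define
\begin{align*}
 \Lambda=\log r+\beta\sV\in[-\infty,\infty),\qquad
 \eta(z,z')=g(z,z')-\gamma+\beta\bigl(\sV(z')-\sV(z)\bigr).
\end{align*}
For $Q_1(z,\cdot)$-almost every $z'$ we have $\Lambda(z')\le\Lambda(z)+\eta(z,z')$. By \eqref{eq:pair-drift},
\begin{align*}
 \int\eta(z,z')\,Q_1(z,\dd z')\le\mathsf c_p(z)^{1/p}-\frac{3\gamma}4-\beta\lambda\sV(z).
\end{align*}
Assumption~\ref{ass:log} gives $\mathsf c_p^{1/p}\le C\sV^{3/4}$, which is at most $\beta\lambda\sV$ outside some set $\{\sV\le R\}$. On that set, Proposition~\ref{prop:local} gives $r_0\in(0,1]$ such that $\mathsf c_p^{1/p}\le\gamma/4$ when $r<r_0$. Hence, for every $z$ with $r(z)<r_0$,
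\begin{align}\label{eq:eta}
 \int\eta(z,z')\,Q_1(z,\dd z')\le-\frac\gamma2,\qquad
 \int|\eta(z,z')|^p\,Q_1(z,\dd z')\le C\sV(z)^p.
\end{align}

\emph{Step 2: a uniform drift.}
Let $D=\{\Lambda<\log r_0\}$, a subset of $\{r<r_0\}$, and let $\ell=\min\{\Lambda,\log r_0\}$. Let $(Z_k)$ be the Markov chain, with natural filtration $(\cF_k)$, which moves by $Q_1$ in $D$ and by $Q_0$ outside $D$. Each coordinate is a Markov chain with kernel $P_1$. Put $\eta_k=\eta(Z_k,Z_{k+1})$ if $Z_k\in D$, and $\eta_k=0$ otherwise. Outside $D$ the function $\ell$ takes its maximal value, so in both cases
\begin{align}\label{eq:ell}
 \ell(Z_{k+1})\le\ell(Z_k)+\eta_k,\qquad \E[\eta_k\mid\cF_k]\le-\frac\gamma2\one_D(Z_k).
\end{align}

Let $R_1=2C_*/\lambda$. The set $D$ contains $\{\sV\le R_*,\ r<r_0\e^{-\beta R_*}\}$, and the chain is synchronous until it enters $D$. By Assumption~\ref{ass:irr} there are $L\in\N$ and $p_0>0$ such that, from every point of $\{\sV\le R_1\}$, the chain visits $D$ at one of the times $0,\dots,L-1$ with probability at least $p_0$. Put $\beta'=\gamma p_0/(4C_*)$ and
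\begin{align*}
 \Theta_j=\sum_{jL\le k<(j+1)L}\eta_k+\beta'\bigl(\sV(Z_{(j+1)L})-\sV(Z_{jL})\bigr).
\end{align*}
By \eqref{eq:ell} and \eqref{eq:pair-drift},
\begin{align*}
 \E[\Theta_j\mid\cF_{jL}]\le-\frac{\gamma p_0}2\one_{\{\sV(Z_{jL})\le R_1\}}+\beta'\bigl(C_*-\lambda\sV(Z_{jL})\bigr)\le-\frac{\gamma p_0}4=:-2c.
\end{align*}

\emph{Step 3: the martingale estimate.}
Let $M_n=\sum_{j<n}(\Theta_j-\E[\Theta_j\mid\cF_{jL}])$. Summing \eqref{eq:ell} gives
\begin{align*}
 \ell(Z_{nL})\le\log r_0-2cn+M_n+\beta'\sV(Z_0).
\end{align*}
By \eqref{eq:eta} and Assumption~\ref{ass:lyap}, $\E|\Theta_j|^p\le C\,\E\sV(Z_0)^p$ uniformly in $j$. Burkholder's inequality then gives $\E|M_n|^p\le Cn^{p/2}\,\E\sV(Z_0)^p$. Thus, for $n\ge1$, the event $\{M_n+\beta'\sV(Z_0)\ge cn\}$ has probability at most $Cn^{-p/2}\,\E\sV(Z_0)^p$. On its complement $\ell(Z_{nL})<\log r_0-cn$, so that $r(Z_{nL})\le\e^{-cn}$. Therefore
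\begin{align*}
 \E\bigl[1\wedge r(Z_{nL})\bigr]\le C(1+n)^{-p/2}\,\E\sV(Z_0)^p,\qquad n\ge0.
\end{align*}
To conclude, write $t=s+nL$ with $0\le s<L$, and give $Z_0$ the law $\nu_1P_s\otimes\nu_2P_s$.
\end{proof}

\section{Polynomial mixing for the Schr\"odinger equation}\label{sec:nls}

We apply the criterion with $\X=H^1$, $H=L^2$ and $\cV=V^4$. Throughout, $\alpha=1/20$ and
\begin{align*}
 \cS(I)=C(I;H^1)\cap L^3(I;C^\alpha),\qquad \cS=\cS([0,1]).
\end{align*}
Appendix~\ref{app} solves \eqref{eq:snls} in this space for a given continuous driver $\omega$ in place of $W$. We let $\Phi(x,\omega)$ be the value of the solution at time one if it exists on $[0,1]$, and zero otherwise.

\subsection{Contraction of weakly vanishing perturbations}
The algebraic identity
\begin{align}\label{eq:difference}
 \sN(v)-\sN(u)=(|u|^2+|v|^2)(v-u)+uv\,\overline{(v-u)}
\end{align}
shows that differences of solutions satisfy a linear equation
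\begin{align}\label{eq:linear}
 \partial_te=Ae-\ii(ae+c\bar e)+f,
\end{align}
where $a,c\in L^1(0,1;C(\T^3))$ and $a$ is real. For $f\in L^1(0,1;L^2)$, this equation is uniquely solvable in $C([0,1];L^2)$, and
\begin{align}\label{eq:l2}
 \frac12\frac{\dd}{\dd t}\norm e^2=-\gamma\norm e^2+\Ima\int c\,\bar e^2+(f,e).
\end{align}
In particular,
\begin{align}\label{eq:gronwall}
 \sup_{t\le1}\norm{e(t)}\le\bigl(\norm{e(0)}+\norm f_{L^1L^2}\bigr)\exp\norm c_{L^1L^\infty}.
\end{align}
The next lemma shows that the term containing $c$ in \eqref{eq:l2} averages out at high frequencies.

\begin{lemma}\label{lem:weak}
Let $J:e(0)\mapsto e(1)$ be the solution operator of \eqref{eq:linear} with $f=0$. If $\xi_n\rightharpoonup0$ in $L^2$, then $\norm{J\xi_n}^2-\e^{-2\gamma}\norm{\xi_n}^2\to0$.
\end{lemma}

\begin{proof}
Let $w_n(t)$ be $\e^{\gamma t}$ times the solution with initial value $\xi_n$. The $w_n$ are bounded in $C([0,1];L^2)$, and $w_n(t)\rightharpoonup0$ for every $t$. By \eqref{eq:l2},
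\begin{align*}
 \norm{w_n(1)}^2-\norm{\xi_n}^2=2\Ima\int_0^1\!\!\int c\,\bar w_n^2.
\end{align*}
By density in $L^1(0,1;C(\T^3))$, it suffices to show that $\iint\varphi w_n^2\to0$ for every $\varphi\in C_c^\infty((0,1)\times\T^3)$.

Let $\mathsf R=(1-\Delta)^{-1}$. We have $\partial_tw_n=-\ii(1-\Delta)w_n+f_n$, where $\norm{f_n(t)}\le k(t)$ for one integrable function $k\ge1$. Since $(1-\Delta)(\varphi\mathsf Rw_n)-\varphi w_n$ has $L^2$ norm at most $C\norm{\mathsf Rw_n}_{H^1}$, it follows that
\begin{align*}
 \frac{\dd}{\dd t}\int\varphi\,w_n\,\mathsf Rw_n
 =-2\ii\int\varphi w_n^2+O\Bigl(k(t)\bigl(\norm{\mathsf Rw_n}_{H^1}+\norm{\mathsf R(\varphi w_n)}\bigr)\Bigr).
\end{align*}
The two norms on the right are bounded, and they tend to zero for each $t$ by Rellich's theorem. The left side has integral zero over $(0,1)$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Density of the Malliavin range}
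Let $u\in\cS$ be a solution with driver $\omega$. Its linearized equation is \eqref{eq:linear} with $a=2|u|^2$ and $c=u^2$. For $h\in\cH$, let $\cA h$ be the value at time one of the solution of this equation with $e(0)=0$ and $f=B\dot h$.

Write $\delta_\tau f(t)=f(t+\tau)-f(t)$. Let $\Omega_0$ be the set of $\frac13$-H\"older paths $\omega\in E$ such that, along $\tau=2^{-n}$,
\begin{align}\label{eq:qv}
 \frac1\tau\int_0^{1-\tau}\varphi\,\delta_\tau\omega^j\,\delta_\tau\omega^k\,\dd t\longrightarrow\one_{\{j=k\}}\int_0^1\varphi\,\dd t
 \qquad\text{for all }\varphi\in C[0,1]\text{ and all }j,k.
\end{align}
This set has full Wiener measure. Indeed, for fixed $\varphi$ the mean of the left side converges to the right side. Its variance is $O(\tau)$, because increments over disjoint intervals are independent. The Borel--Cantelli lemma gives \eqref{eq:qv} almost surely for a countable dense set of $\varphi$ containing $1$. The case $\varphi=1$, $j=k$ bounds the norms of the functionals on the left, so the convergence extends to all $\varphi$.

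\begin{proposition}\label{prop:dense}
If the forcing is cubic saturating and $\omega\in\Omega_0$, then $\Ran\cA$ is dense in $L^2$.
\end{proposition}

\begin{proof}
Let $\psi_1$ be orthogonal to $\Ran\cA$, and let $\psi\in C([0,1];L^2)$ solve the adjoint equation
\begin{align*}
 \partial_t\psi=\ii\Delta\psi+\gamma\psi-D\sN(u)(\ii\psi)
\end{align*}
with this terminal value. Then $0=(\psi_1,\cA h)=\int_0^1(\psi_t,B\dot h_t)\,\dd t$ for every $h$. Hence $(\psi_t,b_j)=0$ for all $t$ and $j$. Constants in this proof may depend on $u$, $\omega$ and $\psi$.

\emph{Step 1: regularity in time.}
The operators $\tau^{-1/2}(\e^{\ii\tau\Delta}-1):H^s\to H^{s-1}$ are uniformly bounded and tend to zero on trigonometric polynomials as $\tau\to0$. They therefore tend to zero uniformly on compact subsets of $H^s$. Put $\tilde u=u-B\omega\in C([0,1];H^1)$. Since $H^1\subset L^6$, the function $(\partial_t-\ii\Delta)\tilde u$ is bounded in $L^2$, and $(\partial_t-\ii\Delta)\psi$ is bounded in $L^{6/5}\subset H^{-1}$. Duhamel's formula gives, uniformly in $t$,
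\begin{align}\label{eq:half}
 \norm{\delta_\tau\tilde u}+\norm{\delta_\tau\psi}_{H^{-1}}=o(\tau^{1/2}).
\end{align}

\emph{Step 2: differentiating a relation.}
Let $F(u)$ be a polynomial of degree at most two in $u$ and $\bar u$, with coefficients in $C^\infty(\T^3)$. We claim that
\begin{align}\label{eq:claim}
 (\psi_t,F(u_t))=0\ \text{ for all }t\quad\Longrightarrow\quad(\psi_t,DF(u_t)b_j)=0\ \text{ for all }t,j.
\end{align}
Denote the last pairing by $g_j(t)$; it is continuous in $t$. Taking an increment in the hypothesis, and using that $F$ is quadratic, we obtain
\begin{align*}
 0={}&(\delta_\tau\psi,F(u_{t+\tau}))+\bigl(\psi_t,DF(\tfrac12u_t+\tfrac12u_{t+\tau})\delta_\tau\tilde u\bigr)\\
 &+\tfrac12\bigl(\psi_t,D^2F[\delta_\tau u,B\delta_\tau\omega]\bigr)+g(t)\cdot\delta_\tau\omega.
\end{align*}
On bounded subsets of $H^1$, both $\norm{F(v)}_{H^1}$ and $\norm{DF(v)}_{L^2\to L^2}$ are at most $C(1+\norm v_{L^\infty})$. The third term is $O(\tau^{2/3})$, since $\omega$ is $\frac13$-H\"older. So \eqref{eq:half} yields
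\begin{align*}
 |g(t)\cdot\delta_\tau\omega(t)|\le o(\tau^{1/2})\bigl(1+\norm{u_t}_{L^\infty}+\norm{u_{t+\tau}}_{L^\infty}\bigr).
\end{align*}
As $u\in L^2(0,1;L^\infty)$, we get $\tau^{-1}\int_0^{1-\tau}(g\cdot\delta_\tau\omega)^2\,\dd t\to0$. By \eqref{eq:qv} with $\varphi=g_jg_k$, the same quantity tends to $\int_0^1|g|^2\,\dd t$. This proves \eqref{eq:claim}.

\emph{Step 3: saturation.}
Suppose that $\phi$ is smooth and $(\psi_t,\phi)=0$ for all $t$. Differentiating in time gives $(\psi_t,A\phi-\ii D\sN(u_t)\phi)=0$ for all $t$. Two applications of \eqref{eq:claim} then give $(\psi_t,\ii D^3\sN[\phi,b_j,b_k])=0$ for all $t$. By induction $\psi_1$ is orthogonal to $\mathscr W_\infty$, and so $\psi_1=0$.
\end{proof}

\subsection{Verification of the criterion}

\begin{proposition}\label{prop:verify}
If the forcing is cubic saturating, then Assumptions~\ref{ass:lyap}--\ref{ass:irr} hold.
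\end{proposition}

\begin{proof}
Assumption~\ref{ass:lyap} is \eqref{eq:lyap}. For two solutions $u,v$ with the same driver, \eqref{eq:difference} and \eqref{eq:gronwall} bound the logarithm in Assumption~\ref{ass:log} by $\norm{uv}_{L^1L^\infty}\le C\norm u_\cS\norm v_\cS$. That assumption therefore follows from \eqref{eq:strichartz-moments}.

We turn to Assumption~\ref{ass:comp}. Pass to a subsequence along which
\begin{align*}
 x_n\to x\quad\text{and}\quad \xi_n=r_n^{-1}(y_n-x_n)\rightharpoonup\xi\quad\text{in }L^2,\qquad x\in H^1.
\end{align*}
Then $\norm{\xi_n-\xi}^2\to1-\norm\xi^2\le1$. Let $u$ be the solution with data $(x,W)$, let $J$ and $\cA$ be the operators associated with its linearized equation, and put $\zeta=J\xi$. By Proposition~\ref{prop:dense}, $\cA$ has dense range almost surely.

Fix $h\in\cH$. Let $u_n$ and $v_n$ be the solutions with data $(x_n,W)$ and $(y_n,W+r_nh)$. By \eqref{eq:strichartz-moments}, the Cameron--Martin formula and Cauchy--Schwarz, they exist almost surely and all moments of their $\cS$ norms are bounded in $n$. Hence \eqref{eq:gronwall} shows that $u_n,v_n\to u$ in $C([0,1];L^2)$ in probability. The interpolation inequality
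\begin{align*}
 \norm f_{L^\infty}\le C\norm f^\vartheta\norm f_{C^\alpha}^{1-\vartheta},\qquad\vartheta=\frac{2\alpha}{3+2\alpha},
\end{align*}
gives the same convergence in $L^2(0,1;L^\infty)$.

The function $r_n^{-1}(v_n-u_n)$ solves \eqref{eq:linear} with initial value $\xi_n$, forcing $B\dot h$, and coefficients $a_n=|u_n|^2+|v_n|^2$ and $c_n=u_nv_n$. Its value at time one is $e_n^h$. Estimate \eqref{eq:gronwall} gives the required logarithmic moments of $e_n^h$, and likewise those of $\zeta+\cA h$. Moreover, $(a_n,c_n)\to(2|u|^2,u^2)$ in $L^1L^\infty$ in probability. Treating the differences of the coefficients as a forcing term in \eqref{eq:gronwall}, we find that
\begin{align*}
 e_n^h-J(\xi_n-\xi)-(\zeta+\cA h)\longrightarrow0\quad\text{in $L^2$, in probability}.
\end{align*}
By Lemma~\ref{lem:weak}, $\limsup_n\norm{J(\xi_n-\xi)}\le\e^{-\gamma}$ almost surely. This proves \eqref{eq:comp}.

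For Assumption~\ref{ass:irr}, let $\varepsilon\le1$. With zero driver, \eqref{eq:energy} gives $\cE(u_t)\le\e^{-2\gamma t}\cE(x)$. Choose $n_0$ so that all such solutions with $\cV(x)\le R$ have $H^1$ norm at most $\varepsilon/4$ at time $n_0$. By Lemma~\ref{lem:local} there is $\delta>0$, independent of $x$, such that this norm is at most $\varepsilon/2$ for every driver with $\sup_{[0,n_0]}|\omega|\le\delta$. These drivers have positive Wiener measure. We may take $R_*=2\sup\{\cV(v):\norm v_{H^1}\le1\}$.
\end{proof}

\subsection{An invariant measure on $H^2$}
The next proposition does not use saturation.

\begin{proposition}\label{prop:h2}
The solution with $u_0=0$ satisfies $\sup_{t\ge0}\E\norm{u_t}_{H^2}^r<\infty$ for every $r>0$. Consequently there is an invariant probability measure $\mu$ satisfying \eqref{eq:main-moments}.
\end{proposition}

\begin{proof}
This solution is smooth in space by Lemma~\ref{lem:local}, which justifies the calculations below. Write $K=\norm u_{H^2}$ and $V=V(u)$, and define
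\begin{align*}
 \cQ(u)=\Rea\int u^2\,\nabla\bar u\cdot\nabla\bar u,\qquad F(u)=\norm{\Delta u}^2+\cQ(u)+C_0V^3.
\end{align*}
Since $\norm{\nabla u}_{L^3}^2\le CV^{1/2}K$, we have
\begin{align}\label{eq:Q}
 |\cQ(u)|\le\int|u|^2|\nabla u|^2\le\norm u_{L^6}^2\norm{\nabla u}_{L^3}^2\le CV^{3/2}K.
\end{align}
Fix $C_0$ so large that $F\ge1$ and $K^2\le CF$.

\emph{Step 1: the cancellation.}
Let a dot denote the derivative along the Hamiltonian field $\dot u=\ii\Delta u-\ii\sN(u)$. Expanding $\Delta\sN(u)$, in which the term $2|u|^2\Delta u$ does not contribute, gives
\begin{align*}
 \bigl(\norm{\Delta u}^2\bigr)^{\textstyle\cdot}
 =2\Ima\int\Delta\sN(u)\,\Delta\bar u
 =2\Ima\int u^2(\Delta\bar u)^2+O\Bigl(\int|u||\nabla u|^2|\Delta u|\Bigr).
\end{align*}
An integration by parts gives
\begin{align*}
 \dot\cQ&=-2\Rea\int u^2\,\Delta\bar u\,\dot{\bar u}+O\Bigl(\int|u||\nabla u|^2|\dot u|\Bigr)\\
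 &=-2\Ima\int u^2(\Delta\bar u)^2+O\Bigl(\int|u||\nabla u|^2|\Delta u|+|u|^4|\nabla u|^2+|u|^5|\Delta u|\Bigr).
\end{align*}
The leading terms cancel in the sum.

\emph{Step 2: the remainder is subquadratic in $K$.}
By \eqref{eq:Q} and $H^1\subset L^6$, the integrals of $|u|^4|\nabla u|^2$ and $|u|^5|\Delta u|$ are at most $C\norm u_{L^\infty}^2V^{3/2}K$. For the remaining term let $\theta=\alpha/2$, and let $\Pi_N$ be the dyadic Littlewood--Paley projections. Then
\begin{align*}
 \norm{\nabla\Pi_Nu}_{L^4}\le CN\norm{\Pi_Nu}^{1/2}\norm{\Pi_Nu}_{L^\infty}^{1/2}
 \le CN^{(\theta-\alpha)/2}\norm u_{H^{2-\theta}}^{1/2}\norm u_{C^\alpha}^{1/2}.
\end{align*}
Summing over $N$ and interpolating between $H^1$ and $H^2$, we obtain
\begin{align*}
 \int|u||\nabla u|^2|\Delta u|\le\norm u_{L^\infty}\norm{\nabla u}_{L^4}^2K\le C\norm u_{C^\alpha}^2V^{\theta/2}K^{2-\theta}.
\end{align*}

\emph{Step 3: damping and noise.}
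The damping contributes $-2\gamma\norm{\Delta u}^2-4\gamma\cQ$ to the drift of $\norm{\Delta u}^2+\cQ$, and the It\^o correction is $O(V)$. The drift of $V^3$ is bounded above by \eqref{eq:Vk}. With $\varepsilon=\theta/2$, It\^o's formula therefore gives
\begin{align*}
 \dd F\le\bigl(-2\gamma F+C\,\Gamma_tF^{1-\varepsilon}\bigr)\,\dd t+DF(u)B\,\dd W,\qquad
 \Gamma_t=\bigl(1+\norm{u_t}_{C^\alpha}^2\bigr)V(u_t)^3.
\end{align*}
H\"older's inequality also gives $|DF(u)b_j|\le CV^3F^{1/2}$. Since $s\mapsto s^\varepsilon$ is concave, the process $Y_t=F(u_t)^\varepsilon$ satisfies
\begin{align*}
 Y_t\le Y_0+C\int_0^t\e^{-2\gamma\varepsilon(t-s)}\Gamma_s\,\dd s+\int_0^t\e^{-2\gamma\varepsilon(t-s)}\sigma_s\cdot\dd W_s,
 \qquad|\sigma_s|\le CV(u_s)^3.
\end{align*}
By Proposition~\ref{prop:moments} and the Markov property, every moment of $\int_n^{n+1}\Gamma_s\,\dd s$ is bounded in $n$, and every moment of $\sigma_s$ is bounded in $s$. The Minkowski and Burkholder--Davis--Gundy inequalities then bound every moment of $Y_t$ uniformly in $t$. This is the first assertion.

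Bounded subsets of $H^2$ are relatively compact in $H^1$, and $(P_t)$ is Feller. So the time averages of $P_t(0,\cdot)$ have a limit point $\mu$, which is invariant by the Krylov--Bogoliubov argument. Lower semicontinuity of the $H^2$ norm gives \eqref{eq:main-moments}.
\end{proof}

\subsection{Full support}

\begin{proposition}\label{prop:support}
If the forcing is cubic saturating, then the measure $\mu$ of Proposition~\ref{prop:h2} has support $H^1$.
\end{proposition}

\begin{proof}
Let $\Sigma=H^2\cap\supp\mu$. This set is nonempty and closed in $H^2$. If a solution starts in $\Sigma$, with any continuous driver, then it remains in $\Sigma$ as long as it exists. This follows from Lemma~\ref{lem:local}, the invariance of $\mu$, and the full support of Wiener measure. Consider the real vector space
\begin{align*}
 \mathscr T=\{\xi\in C^\infty(\T^3;\C):\ \Sigma+\R\xi\subset\Sigma\}.
\end{align*}
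We show that $\Ran B\subset\mathscr T$, and that $\ii\sN(\xi)\in\mathscr T$ whenever $\xi\in\mathscr T$. Fix $x\in\Sigma$ and a small $\tau>0$.

For $\xi=Ba$, let $u$ start from $x$ with driver $\omega(t)=ta/\tau$, and put $w(s)=u(\tau s)$. Then
\begin{align*}
 \partial_sw=\tau Aw+\xi-\ii\tau\sN(w),\qquad w(0)=x.
\end{align*}
For $\xi\in\mathscr T$, put $R=\tau^{-1/3}$, let $u$ start from $x+R\xi\in\Sigma$ with zero driver, and put $w(s)=u(\tau s)-R\xi$. Then
\begin{align*}
 \partial_sw=\tau Aw+R^{-2}A\xi-\ii\sN(\xi+w/R),\qquad w(0)=x.
\end{align*}
In both cases $w$ takes values in $\Sigma$ and solves $\partial_sw=\tau Aw+f+\rho_\tau(w)$, with $f=\xi$ or $f=-\ii\sN(\xi)$ respectively. As $H^2$ is an algebra, $\rho_\tau\to0$ uniformly on bounded subsets of $H^2$ when $\tau\to0$. The contractions $\e^{s\tau A}$ tend strongly to the identity. By Duhamel's formula, for small $\tau$ the function $w$ stays bounded in $H^2$ up to $s=1$, and $w(1)\to x+f$ in $H^2$. Hence $x+f\in\Sigma$. Replacing $\xi$ by its real multiples proves both assertions.

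The polarization identity
\begin{align*}
 D^3\sN[\phi,b_j,b_k]=\frac18\sum_{\epsilon\in\{-1,1\}^3}\epsilon_1\epsilon_2\epsilon_3\,\sN(\epsilon_1\phi+\epsilon_2b_j+\epsilon_3b_k)
\end{align*}
now shows that $\mathscr W_\infty\subset\mathscr T$. So the closed set $\supp\mu$ contains the dense set $x+\mathscr W_\infty$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be the measure given by Proposition~\ref{prop:h2}. It satisfies \eqref{eq:main-moments}, and it has full support by Proposition~\ref{prop:support}.

Call a function of $(x,t)$ \emph{negligible} if, for every $q>0$, its absolute value is at most $CV(x)^M(1+t)^{-q}$ for some $C$ and $M$. Let $(X,Y)$ be an optimal coupling of $P_t(x,\cdot)$ and $\mu$ for the cost $1\wedge\norm{X-Y}$. By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:verify}, $\E[1\wedge\norm{X-Y}]$ is negligible.

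Put $U=V(X)+V(Y)+\norm Y_{H^2}$. By \eqref{eq:lyap} and \eqref{eq:main-moments}, $\E U^k\le C_kV(x)^k$ for all $k\ge1$, uniformly in $t$. Since $\norm{X-Y}\le CU(1\wedge\norm{X-Y})$, Cauchy--Schwarz shows that
\begin{align}\label{eq:negligible}
 \E\bigl[U^2\norm{X-Y}\bigr]\quad\text{is negligible}.
\end{align}

The function $G$ in the energy identity \eqref{eq:energy} contains no derivative of $u$, and $H^1\subset L^6$ gives $|G(X)-G(Y)|\le CU^2\norm{X-Y}$. Thus $P_tG(x)-\mu(G)$ is negligible. Taking expectations in \eqref{eq:energy}, once from $x$ and once from $\mu$, we get
\begin{align*}
 P_t\cE(x)-\mu(\cE)=\e^{-2\gamma t}\bigl(\cE(x)-\mu(\cE)\bigr)+\int_0^t\e^{-2\gamma(t-s)}\bigl(P_sG(x)-\mu(G)\bigr)\,\dd s.
\end{align*}
Hence $\E[\cE(X)-\cE(Y)]$ is negligible as well.

Convexity of the quartic part of $\cE$ gives
\begin{align*}
 \frac12\norm{\nabla(X-Y)}^2\le\cE(X)-\cE(Y)-\bigl(-\Delta Y+\sN(Y),X-Y\bigr),
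\end{align*}
and therefore
\begin{align*}
 \norm{X-Y}_{H^1}^2\le2\bigl(\cE(X)-\cE(Y)\bigr)+CU^2\norm{X-Y}.
\end{align*}
By \eqref{eq:negligible}, $\E\norm{X-Y}_{H^1}^2$ is negligible. For $p\ge1$,
\begin{align*}
 \E\norm{X-Y}_{H^1}^p\le C\bigl(\E\norm{X-Y}_{H^1}^2\bigr)^{1/2}\bigl(\E U^{2p-2}\bigr)^{1/2}
\end{align*}
is then negligible, and so is its $p$-th root. This proves \eqref{eq:main}.

Finally, let $\nu$ be any invariant probability measure and let $f$ be bounded and Lipschitz on $H^1$. By \eqref{eq:main} and dominated convergence, $\nu(f)=\nu(P_tf)\to\mu(f)$. Thus $\nu=\mu$.
\end{proof}

\appendix
\section{Standard estimates for the equation}\label{app}

The energy space theory of the stochastic equation on the torus can be found in \cite{CM}. We derive here the form of it used above.

\subsection{Pathwise local theory}
We let $C^\alpha$ be the closure of the smooth functions in the H\"older norm, which is equivalent to $\sup_NN^\alpha\norm{\Pi_Nf}_{L^\infty}$. The periodic Strichartz estimate \cite[Theorem~1.1]{KV}, which builds on \cite{BD}, states that for $p>10/3$
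\begin{align*}
 \norm{\e^{\ii t\Delta}\Pi_Nf}_{L^p([0,1]\times\T^3)}\le C_pN^{3/2-5/p}\norm{\Pi_Nf}.
\end{align*}
With $p=7/2$, Bernstein's inequality gives $\norm{\e^{\ii t\Delta}\Pi_Nf}_{L^{7/2}L^\infty}\le CN^{13/14}\norm{\Pi_Nf}$. Since $\alpha+13/14<1$, summation over $N$ yields
\begin{align}\label{eq:strichartz}
 \norm{\e^{tA}f}_\cS\le C\norm f_{H^1}.
\end{align}
For $x\in H^1$ and $\omega\in C_0([0,T];\R^m)$, a \emph{solution with data $(x,\omega)$} on $[0,T]$ is a function $u\in\cS([0,T])$ such that
\begin{align*}
 u_t=\e^{tA}x+B\omega_t+\int_0^t\e^{(t-s)A}\bigl(AB\omega_s-\ii\sN(u_s)\bigr)\,\dd s.
\end{align*}
For $\omega=W$ this is the mild form of \eqref{eq:snls}.

\begin{lemma}\label{lem:local}
There is a unique maximal solution with data $(x,\omega)$, and it continues as long as its $H^1$ norm stays bounded. If $x\in H^k$ for an integer $k\ge2$, it is continuous in $H^k$. Suppose that it exists on $[0,T]$ and that $1+\sup_t\norm{u_t}_{H^1}+\sup_t|\omega_t|\le R$. Then
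\begin{align}\label{eq:cover}
 \norm u_{\cS([0,T])}\le C_TR^3.
\end{align}
Moreover, there is $C=C(R,T)$ such that, if $d=\norm{x-x'}_{H^1}+\sup_t|\omega_t-\omega'_t|\le1/C$, then the solution $u'$ with data $(x',\omega')$ exists on $[0,T]$ and $\norm{u-u'}_{\cS([0,T])}\le Cd$.
\end{lemma}

\begin{proof}
Let $|I|\le1$. By \eqref{eq:strichartz} and Minkowski's inequality, the Duhamel operator maps $L^1(I;H^1)$ boundedly to $\cS(I)$. The Leibniz rule and H\"older's inequality in time give
\begin{align*}
 \norm{f_1f_2f_3}_{L^1(I;H^1)}\le C|I|^{1/3}\norm{f_1}_{\cS(I)}\norm{f_2}_{\cS(I)}\norm{f_3}_{\cS(I)}.
\end{align*}
The terms containing $\omega$ are bounded in every $H^k$ by $C_{k,T}\sup|\omega|$. So, on an interval of length $c_TR^{-6}$, the integral equation is a contraction on a ball of radius $C_TR$ in $\cS(I)$, and its fixed point is Lipschitz in the data. Concatenating $O(R^6)$ such intervals gives \eqref{eq:cover} and the stability estimate. Persistence of regularity follows from $\norm{\sN(u)}_{H^k}\le C_k\norm u_{L^\infty}^2\norm u_{H^k}$ and Gronwall's inequality.
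\end{proof}

\subsection{Energy and Strichartz moments}

\begin{proposition}\label{prop:moments}
For every $x\in H^1$, the solution with data $(x,W)$ is almost surely global, and
\begin{align}\label{eq:energy}
 \dd\cE(u_t)=\bigl(-2\gamma\cE(u_t)+G(u_t)\bigr)\,\dd t+\dd M_t,
\end{align}
where $M$ is a martingale and
\begin{align*}
 G(u)=\frac12\sum_{j=1}^m\Bigl(\norm{\nabla b_j}^2+(D\sN(u)b_j,b_j)\Bigr)-\frac\gamma2\norm u_{L^4}^4.
\end{align*}
For every $k\ge1$,
\begin{gather}
 \E V(u_t)^k\le\e^{-\gamma t}V(x)^k+C_k,\qquad\E\sup_{t\le1}V(u_t)^k\le C_kV(x)^k,\label{eq:lyap}\\
 \E\norm u_\cS^k\le C_kV(x)^{3k/2}.\label{eq:strichartz-moments}
\end{gather}
\end{proposition}

\begin{proof}
For smooth $x$, identity \eqref{eq:energy} is It\^o's formula up to the maximal existence time, with
\begin{align*}
 \dd M=\sum_j\bigl((\nabla u,\nabla b_j)+(\sN(u),b_j)\bigr)\,\dd W^j.
\end{align*}
It extends to $x\in H^1$ by the stability in Lemma~\ref{lem:local}. The function $G$ is bounded above, and $\dd\langle M\rangle\le CV^{3/2}\,\dd t$. Hence
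\begin{align}\label{eq:Vk}
 \dd V^k\le\bigl(-2\gamma kV^k+C_kV^{k-1/2}\bigr)\,\dd t+kV^{k-1}\,\dd M\le\bigl(-\gamma V^k+C_k'\bigr)\,\dd t+kV^{k-1}\,\dd M.
\end{align}
Stop at the exit from a large ball of $H^1$, and apply Gronwall's inequality and the Burkholder--Davis--Gundy inequality. This excludes blow-up and gives \eqref{eq:lyap}. Estimate \eqref{eq:strichartz-moments} follows from \eqref{eq:lyap} and \eqref{eq:cover}.
\end{proof}

Uniqueness and stability in Lemma~\ref{lem:local} now show that $\Phi$ is Borel and that the solutions define a Feller Markov semigroup on $H^1$.

\end{document}
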